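\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{A characterization of acylindrically hyperbolic groups by actions on compact spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{center}
\textbf{Abstract}
\end{center}

We prove that a finitely generated group is acylindrically hyperbolic if and only if it acts on a compact Hausdorff space $M$ so that some pair of distinct points has dense orbit in $M^2$ and the action on distinct triples is properly discontinuous at the triples containing that pair. The statement fails for countable groups. A uniform version of the condition characterizes acylindrically hyperbolic groups of any cardinality.

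\section{Introduction}\label{sec.intro}

Following Osin \cite{Osin}, one calls a group \textit{acylindrically hyperbolic} if it has a non-elementary acylindrical action on a Gromov hyperbolic space (see Section \ref{sec.h}). This class extends those of non-elementary hyperbolic and relatively hyperbolic groups, and it contains most mapping class groups.

The two smaller classes can be recognized from actions on compact spaces. For a group $G$ acting by homeomorphisms on a compact Hausdorff space $M$, write $\Theta_3(M)\subset M^3$ for the space of triples of distinct points. The action is a \textit{convergence action} if it is properly discontinuous on $\Theta_3(M)$. Bowditch \cite{Bow} characterized hyperbolic groups by convergence actions that are cocompact on $\Theta_3(M)$. Yaman \cite{Yaman} and Gerasimov \cite{Ger} obtained the analogous results for relatively hyperbolic groups.

For acylindrically hyperbolic groups, Sun \cite{Sun} found a characterization by actions on spaces that need not be compact. Say that open sets $U,V$ in a $G$-space $M$ \textit{satisfy (C)} if every $(p,q,r,s)\in M^4$ with $p\neq q$ and $r\neq s$ has a neighborhood $W$ such that
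$$|\{h\in G\mid hW\cap (U\times U\times V\times V)\neq\emptyset\}|<\infty .$$
Two distinct points satisfy (C) if they have neighborhoods that do, and the action satisfies (C) if every two distinct points do. Sun's theorem \cite[Theorem 1.2]{Sun} says that a group which is not virtually cyclic is acylindrically hyperbolic exactly when it acts on a completely Hausdorff space with (C) and with an element having north-south dynamics. For finitely generated groups, Bader and Sisto \cite{BS} later gave a characterization by actions on sets, again in terms of a distinguished element. Yang \cite{Yang} constructed extremely proximal actions of acylindrically hyperbolic groups on compact spaces, and asked for a characterization of these groups by compact boundaries.

We give such a characterization. It cannot be obtained by adding compactness to Sun's theorem: on a perfect compact space, (C) forces the action to be a convergence action (Proposition \ref{C-conv}), and mapping class groups of closed surfaces of genus at least $2$ have only elementary convergence actions \cite[Section 7]{Sun}. Instead we localize the definition of a convergence action.

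Two points $\theta,\theta'\in M^n$, possibly equal, are \textit{dynamically related} if for all neighborhoods $W$ of $\theta$ and $W'$ of $\theta'$, infinitely many $h\in G$ satisfy $hW\cap W'\neq\emptyset$. Thus an action on a compact space is a convergence action if and only if no two points of $\Theta_3(M)$ are dynamically related.

\begin{definition}\label{def.main}
Let $G$ act by homeomorphisms on a compact Hausdorff space $M$. A pair $(x,y)$ of distinct points is a \textit{convergence pair} if no two triples of the form $(x,y,z),(x,y,z')$ in $\Theta_3(M)$ are dynamically related. A point $x$ is a \textit{convergence point} if no two triples in $\Theta_3(M)$ with first coordinate $x$ are dynamically related.
\end{definition}

\begin{theorem}\label{main}
For a finitely generated group $G$, the following are equivalent.
\begin{enumerate}[leftmargin=2.2em]
\item[(a)] $G$ is acylindrically hyperbolic.
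\item[(b)] $G$ acts on a compact Hausdorff space $M$ with a convergence pair whose orbit is dense in $M^2$.
\item[(c)] $G$ acts minimally on an infinite compact metrizable space with at least one convergence point.
\item[(d)] $G$ acts minimally on the Cantor set with a comeager set of convergence points.
\end{enumerate}
\end{theorem}

Condition (b) concerns a single pair of points. It assumes neither an element with north-south dynamics, nor minimality, nor that $G$ is not virtually cyclic. The density of the orbit cannot be deleted, and proper discontinuity on a dense open set of triples would not be enough (Remark \ref{examples}). Finite generation cannot be deleted either.

\begin{theorem}\label{counter}
There is a countable group, elementarily equivalent to the free group of rank $2$, that satisfies (b), (c) and (d) of Theorem \ref{main} and is not acylindrically hyperbolic.
\end{theorem}

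For arbitrary groups one therefore needs some uniformity. A compact Hausdorff $G$-space $M$ with at least three points is an \textit{extreme boundary} if for all non-empty open sets $U,V$ there is $g\in G$ with $g(M\backslash U)\subset V$. Two non-empty open sets $U,V$ form a \textit{shrinking pair} if, for every open cover of $M$, all but finitely many $h\in G$ map at least one of $U,V$ into a member of the cover. In a compact metric space this means that
$$\min\{\operatorname{diam}(hU),\operatorname{diam}(hV)\}\rightarrow 0$$
as $h$ leaves the finite subsets of $G$.

\begin{theorem}\label{general}
For any group $G$, the following are equivalent.
\begin{enumerate}[leftmargin=2.2em]
\item[(a)] $G$ is acylindrically hyperbolic.
\item[(b)] Some extreme boundary of $G$ contains a shrinking pair.
\item[(c)] Some extreme boundary of $G$ contains two distinct points satisfying (C).
\end{enumerate}
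If $G$ is countable, the boundary can be taken to be the Cantor set.
\end{theorem}

The two results from which we derive Theorem \ref{general} also contain the two directions of Sun's theorem (Remark \ref{recover}). We do not know whether, in Theorem \ref{main}(b), density of the orbit can be replaced by the assumption that $M$ is infinite and minimal.

Section \ref{sec.h} lists the results we quote. Section \ref{sec.l} studies limits of group elements, regarded as relations on $M$. Section \ref{sec.a} produces a hyperbolic space from an annulus, by the method of Bowditch \cite{Bow} and Sun \cite{Sun}. In Section \ref{sec.c} we construct the compact space of an acylindrically hyperbolic group. Theorems \ref{main} and \ref{general} are proved in Section \ref{sec.p}, and Theorem \ref{counter} in Section \ref{sec.e}.

\section{Group actions on Gromov hyperbolic spaces}\label{sec.h}

In a metric space, put $(a\cdot b)_w=(d(w,a)+d(w,b)-d(a,b))/2$. The space satisfies the \textit{four-point condition} if there is $\delta\geqslant0$ such that
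$$(a\cdot c)_w\geqslant\min\{(a\cdot b)_w,(b\cdot c)_w\}-\delta$$
for all $a,b,c,w$. A \textit{Gromov hyperbolic space} is a geodesic space with this property.

Let $G$ act by isometries on a Gromov hyperbolic space $S$. The action is \textit{acylindrical} if for each $\epsilon>0$ there are $D,n$ such that any two points at distance at least $D$ are both moved by at most $\epsilon$ by at most $n$ elements of $G$. It is \textit{non-elementary} if its limit set in $\partial S$ has more than two points. An element $g$ is \textit{loxodromic} if $n\mapsto g^no$ is a quasi-isometric embedding of $\mathbb Z$, where $o\in S$. It then fixes exactly two points $g^{\pm}\in\partial S$. It is \textit{WPD} if for each $\epsilon>0$ there is $n$ such that only finitely many elements move both $o$ and $g^no$ by at most $\epsilon$. By the triangle inequality, neither notion depends on $o$.

\begin{theorem}\label{osin}
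\upshape (Osin \cite[Theorems 1.1 and 1.2]{Osin}, Dahmani-Guirardel-Osin \cite[Lemma 6.5 and Corollary 6.6]{DGO}) \itshape
\begin{enumerate}[leftmargin=2.2em]
\item[(1)] A non-elementary acylindrical action on a Gromov hyperbolic space has two loxodromic elements with disjoint pairs of fixed points. The centralizer of each loxodromic element is virtually cyclic.
\item[(2)] A group acting on a Gromov hyperbolic space with a loxodromic WPD element is acylindrically hyperbolic or virtually cyclic.
\end{enumerate}
\end{theorem}

A \textit{quasi-tree} is a connected graph quasi-isometric to a tree. It has the \textit{bottleneck property}: there is $\mu$ such that every path passes within $\mu$ of each point of each geodesic with the same endpoints (see Manning \cite[Theorem 4.6]{Man} and \cite[Section 2]{Bal}).

\begin{theorem}\label{bal}
\upshape (Balasubramanya \cite[Theorem 1.2]{Bal}) \itshape Every acylindrically hyperbolic group has a Cayley graph which is a quasi-tree and on which it acts acylindrically and non-elementarily.
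\end{theorem}

\begin{theorem}\label{lang}
\upshape (Lang \cite[Proposition 1.3 and Theorem 3.3]{Lang}) \itshape A metric space satisfying the four-point condition embeds isometrically in a Gromov hyperbolic space, its injective hull, to which every isometric group action extends.
\end{theorem}

Finally, a homeomorphism $g$ of a topological space $M$ has \textit{north-south dynamics} if it has exactly two fixed points $g^-,g^+$, and for all neighborhoods $U$ of $g^-$ and $V$ of $g^+$ one has $g^n(M\backslash U)\subset V$ for all large $n$.

\section{Limit relations}\label{sec.l}

In this section $G$ acts by homeomorphisms on a compact Hausdorff space $M$. We abbreviate ``dynamically related'' to ``related''. The related pairs form a closed symmetric subset of $M^n\times M^n$. This subset is preserved by translating either tuple by an element of $G$, and by applying one permutation to both tuples.

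\subsection{Definition}

Let $\omega$ be a non-principal ultrafilter on $G$. We say that a property holds for \textit{almost all} $h$ if the set where it holds belongs to $\omega$.

\begin{definition}
The \textit{limit relation} $R_\omega\subset M^2$ consists of the pairs $(p,q)$ such that, for all neighborhoods $P$ of $p$ and $Q$ of $q$, almost all $h$ satisfy $hP\cap Q\neq\emptyset$.
\end{definition}

A limit relation $R$ is closed, and its transpose $R^{-1}$ is again a limit relation. We write $R(P)$ for the set of $q$ with $(p,q)\in R$ for some $p\in P$. We say that $R$ is \textit{constant on} $P$ if $R(P)$ is a single point.

\begin{lemma}\label{basic}
\begin{enumerate}[leftmargin=2.2em]
\item[(1)] If $P,Q$ are closed and $R_\omega$ misses $P\times Q$, then $hP\cap Q=\emptyset$ for almost all $h$. In particular, $R_\omega$ projects onto both factors of $M^2$.
\item[(2)] Tuples $(p_1,\dots,p_n)$ and $(q_1,\dots,q_n)$ are related if and only if some limit relation contains all the pairs $(p_i,q_i)$.
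\end{enumerate}
\end{lemma}

\begin{proof}
(1) Otherwise, for almost all $h$ there is $p_h\in P$ with $hp_h\in Q$. The $\omega$-limit of $(p_h,hp_h)$ lies in $R_\omega\cap(P\times Q)$. For the last assertion, take one of $P,Q$ to be a point and the other to be $M$.

(2) If the tuples are related, the sets $\{h\mid hW\cap W'\neq\emptyset\}$, for neighborhoods $W,W'$ of the two tuples, form a filter base of infinite sets. Any non-principal ultrafilter containing them gives the required relation. The converse holds because every member of $\omega$ is infinite.
\end{proof}

For $a,b\in M$, put
$$R_{a,b}=(\{a\}\times M)\cup(M\times\{b\}).$$
A limit relation is \textit{collapsing} if it is contained in some $R_{a,b}$. This is the familiar behavior of limits in a convergence group; compare \cite{Bow2,Ger}. A collapsing relation cannot contain three pairs with distinct first coordinates and distinct second coordinates. If $R_\omega\subset R_{a,b}$, and $U,V$ are open neighborhoods of $a,b$, then Lemma \ref{basic}(1) gives
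\begin{equation}\label{collapse}
h(M\backslash U)\subset V\quad\text{for almost all }h.
\end{equation}

\begin{lemma}\label{extreme}
If $M$ is an extreme boundary, then $M$ is minimal and perfect, $G$ is topologically transitive on $M^2$, and $G$ is not virtually cyclic.
\end{lemma}

\begin{proof}
Choosing $U$ to miss a given point shows that the orbit of that point meets every non-empty open set $V$. If $p$ were isolated, the choice $U=V=\{p\}$ would give $|M|\leqslant2$.

Since $M$ is perfect, any two non-empty open subsets of $M^2$ contain non-empty open products $U_1\times V_1$ and $U_2\times V_2$ with $U_i\cap V_i=\emptyset$. If $g(M\backslash U_1)\subset V_2$, then $gV_1\subset V_2$ and $U_2\subset gU_1$. So $g(U_1\times V_1)$ meets $U_2\times V_2$.

A virtually cyclic group preserves a Radon probability measure on $M$. One of three disjoint non-empty open sets, say $V$, has measure less than $1/2$. This is incompatible with $g(M\backslash V)\subset V$.
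\end{proof}

\subsection{Convergence points}

An infinite minimal compact space is perfect, and all of its orbits are infinite.

\begin{proposition}\label{point}
Suppose that $M$ is infinite and minimal and has a convergence point. Then $M$ is an extreme boundary. If $M$ is also metrizable, then the convergence points form a comeager set, and some convergence pair has dense orbit in $M^2$.
\end{proposition}

\begin{proof}
Let $x$ be a convergence point. Every neighborhood of $x$ contains infinitely many points of $Gx$, so some limit relation $R$ contains $(x,x)$. We show that $R$ is collapsing.

Let $R'$ be the set of $(p,q)\in R$ with $p\neq x$ and $q\neq x$. Since $x$ is a convergence point, any two elements of $R'$ have the same first coordinate or the same second coordinate. So one of the coordinates is constant on $R'$. Replacing $R$ by $R^{-1}$ if necessary, we may assume that $R'\subset M\times\{c\}$ with $c\neq x$. Then $R(M\backslash\{x\})\subset\{x,c\}$.

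Choose $k\in G$ with $kx\notin\{x,c\}$. As $R$ projects onto the second factor, $(x,kx)\in R$. Suppose that $R(M\backslash\{x\})=\{x,c\}$. Then there are distinct $p,p'\neq x$ with $(p,x),(p',c)\in R$. So $(x,p,p')$ is related to $(kx,x,c)$, and hence to $(x,k^{-1}x,k^{-1}c)$, a contradiction. Thus $R\subset R_{a,b}$ for some $a,b$.

Given non-empty open sets $U,V$, choose $k,k'\in G$ with $ka\in U$ and $k'b\in V$. By \eqref{collapse}, some $h$ maps $M\backslash k^{-1}U$ into $k'^{-1}V$. Then $k'hk^{-1}(M\backslash U)\subset V$. So $M$ is an extreme boundary.

Now let $M$ be metrizable. The related pairs of triples with a common first coordinate form a closed subset of the $\sigma$-compact space $\Theta_3(M)^2$. The points that are not convergence points form its image under a projection, which is $\sigma$-compact. So the convergence points form a $G_\delta$ set, and this set contains the dense orbit $Gx$. By Lemma \ref{extreme} and Baire's theorem, the pairs with dense orbit are comeager in $M^2$. One of these pairs has a convergence point as its first coordinate, and it is then a convergence pair.
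\end{proof}

Both of our constructions will produce convergence points through the next lemma.

\begin{lemma}\label{criterion}
Let $G$ act on a compact Hausdorff space $Y$, and let $x\in Y$ have infinite orbit. Suppose that:
\begin{enumerate}[leftmargin=2.2em]
\item[(1)] every limit relation is collapsing or is constant on a neighborhood of $x$;
\item[(2)] there is a point $y$, not fixed by $G$, such that $x\in\overline{Gz}$ for all $z\neq y$.
\end{enumerate}
Then $\overline{Gx}$ is infinite and minimal, and $x$ is a convergence point of $\overline{Gx}$.
\end{lemma}

\begin{proof}
By (2), every orbit closure contains $x$. So $\overline{Gx}$ is minimal, and $x$ is not isolated. Let $R$ be a limit relation on $Y$ containing $(x,x)$. If $R$ is not collapsing, neither is $R^{-1}$, so both are constant near $x$ with value $x$. The first fact says that $R^{-1}(\{x\})$ contains a neighborhood of $x$. The second says that it equals $\{x\}$. This is impossible, so $R$ is collapsing. By Lemma \ref{basic}(2), $x$ is a convergence point of $Y$, and hence of $\overline{Gx}$.
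\end{proof}

\subsection{Condition (C) on compact spaces}

\begin{lemma}\label{shrink}
A shrinking pair satisfies (C). If non-empty open sets $U,V$ satisfy (C), then every limit relation is constant on $U$ or on $V$.
\end{lemma}

\begin{proof}
Let $U,V$ be a shrinking pair, and let $p\neq q$ and $r\neq s$. Choose neighborhoods $P,Q$ of $p,q$ with disjoint closures, and likewise neighborhoods $P',Q'$ of $r,s$. There is an open cover no member of which meets both $P$ and $Q$, or both $P'$ and $Q'$. If $h(P\times Q\times P'\times Q')$ meets $U^2\times V^2$, then neither $h^{-1}U$ nor $h^{-1}V$ lies in a member of this cover. This happens for only finitely many $h$.

For the second assertion, suppose that $R(U)$ contains distinct points $p,q$ and $R(V)$ contains distinct points $r,s$. Then $(p,q,r,s)$ is related to a point of the open set $U^2\times V^2$, contrary to (C).
\end{proof}

\begin{proposition}\label{C-conv}
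An action on a perfect compact Hausdorff space that satisfies (C) is a convergence action.
\end{proposition}

\begin{proof}
By Lemma \ref{shrink}, each limit relation $R$ is locally constant outside some point $a$. Suppose that it takes two distinct values $b,b'$ on $M\backslash\{a\}$. Then $R^{-1}(\{b\})$ and $R^{-1}(\{b'\})$ contain non-empty open sets, so they are infinite. Hence the limit relation $R^{-1}$ fails to be locally constant at two points, which is impossible. Thus every limit relation is collapsing, and no two points of $\Theta_3(M)$ are related.
\end{proof}

\section{Annulus systems and hyperbolicity}\label{sec.a}

The distance function in this section is Bowditch's \cite{Bow}, and the idea of using it to find a WPD element is Sun's \cite{Sun}. We give the proofs because our distance will only be known to be finite on one orbit. No topology is involved until Corollary \ref{uniform}.

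Let $G$ act on a set $X$. An \textit{annulus} is a pair $A=(A^-,A^+)$ of disjoint subsets with $A^-\cup A^+\neq X$. Put $-A=(A^+,A^-)$. Write $A<B$ if $A^+\cup B^-=X$. This implies $A^-\subset B^-$ and $B^+\subset A^+$, so $<$ is a strict partial order. It is reversed by $A\mapsto -A$. Annuli $A,B$ \textit{cross} if all four sets $A^{\pm}\cap B^{\pm}$ are non-empty.

In this section a \textit{triple} is a three-element subset of $X$. For a triple $a$, write $a<A$ if at least two points of $a$ lie in $A^-$, and $A<a$ if at least two lie in $A^+$. We use two immediate observations.
\begin{itemize}[leftmargin=1.5em]
\item If $A<B$, then every triple $a$ satisfies $A<a$ or $a<B$.
\item Two sets that each contain two points of the same triple intersect.
\end{itemize}

Fix an annulus $A$ and let $\mathcal A=\{\pm hA\mid h\in G\}$. For sets $K,L$ of triples, a chain $A_1<\dots<A_n$ in $\mathcal A$ \textit{separates} $K$ from $L$ if $a<A_1$ for all $a\in K$ and $A_n<b$ for all $b\in L$. Let $(K|L)\in\{0,1,\dots,\infty\}$ be the supremum of the lengths of such chains. This quantity is symmetric and $G$-invariant. We omit braces around $K$ and $L$.

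Consider a chain separating $a$ from $b$, and a further triple $c$. By the first observation, after deleting at most one annulus the chain splits into an initial part with $A_i<c$ and a terminal part with $c<A_i$. Therefore
\begin{equation}\label{triangle}
(a|b)\leqslant(a|b,c)+(a,c|b)+1\leqslant(a|c)+(c|b)+1 .
\end{equation}

\begin{lemma}\label{finite}
Let $o$ be a triple and let $\Sigma$ be a symmetric generating set of $G$. Suppose that for each $s\in\Sigma$, only finitely many $h$ satisfy $o<hA<so$. Then $(o|ko)<\infty$ for all $k\in G$.
\end{lemma}

\begin{proof}
The relation $o<-hA<so$ is equivalent to $o<s^{-1}hA<s^{-1}o$. So $(o|so)<\infty$ for $s\in\Sigma$, and \eqref{triangle} finishes the proof.
\end{proof}

\begin{lemma}\label{hyp}
Suppose that no translate of $A$ crosses $A$, and that $(o|ko)<\infty$ for all $k\in G$. Then $d(a,b)=(a|b)+1$, for $a\neq b$, defines an invariant metric on $Go$ that satisfies the four-point condition.
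\end{lemma}

\begin{proof}
It is a metric by \eqref{triangle}. No two members of $\mathcal A$ cross. We first show that
\begin{equation}\label{reverse}
(a|b)\geqslant(a|b,c)+(a,c|b)-2 .
\end{equation}
Let $A_1<\dots<A_m$ separate $a$ from $b,c$, and let $B_1<\dots<B_n$ separate $a,c$ from $b$. We may assume that $m,n\geqslant2$, since each chain alone separates $a$ from $b$. The triples $a,b,c$ show that $A_m^-\cap B_1^-$, $A_m^+\cap B_1^+$ and $A_m^+\cap B_1^-$ are non-empty. Hence $A_m^-\cap B_1^+=\emptyset$. A point outside $A_{m-1}^+$ lies in $A_m^-$, so it lies outside $B_1^+$, and so in $B_2^-$. Thus $A_{m-1}<B_2$, and we obtain a chain of length $m+n-2$ separating $a$ from $b$.

By \eqref{triangle} and \eqref{reverse}, $d(a,b)$ differs from $(a|b,c)+(b|a,c)$ by at most $2$. Applying this to the three sides of a triangle gives
$$|(a\cdot b)_w-(w|a,b)|\leqslant3 .$$
It remains to prove that $(w|a,c)\geqslant n-1$, where $n=\min\{(w|a,b),(w|b,c)\}$. Assume that $n\geqslant2$. Let $A_1<\dots<A_n$ separate $w$ from $a,b$, and let $B_1<\dots<B_n$ separate $w$ from $b,c$. If $A_{n-1}<c$ or $B_{n-1}<a$, we are done. Otherwise $c<A_n$ and $a<B_n$. Then $w,b,c,a$ show, in this order, that
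$$A_n^-\cap B_n^-,\quad A_n^+\cap B_n^+,\quad A_n^-\cap B_n^+,\quad A_n^+\cap B_n^-$$
are non-empty. This is a contradiction.
\end{proof}

\begin{proposition}\label{engine}
Let $A$ be an annulus, and let $o$ be a triple with at most one point in each of $A^-$ and $A^+$. Suppose that:
\begin{enumerate}[leftmargin=2.2em]
\item[(1)] no translate of $A$ crosses $A$;
\item[(2)] for each $k\in G$, only finitely many $h$ satisfy $o<hA<ko$;
\item[(3)] some $g\in G$ maps $X\backslash A^-$ into $A^+$.
\end{enumerate}
Then $G$ is acylindrically hyperbolic or virtually cyclic.
\end{proposition}

\begin{proof}
By Lemmas \ref{finite} and \ref{hyp} and Theorem \ref{lang}, $G$ acts on a Gromov hyperbolic space containing $(Go,d)$ isometrically and equivariantly. By Theorem \ref{osin}(2), it suffices to show that $g$ is loxodromic and WPD.

Condition (3) says that $A<gA$. Two points of $o$ lie outside $A^+$, and two lie outside $A^-$. So $g^{-1}A<o<gA$, and
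$$g^{i-1}A<g^io<g^{i+1}A\quad\text{for all }i\in\mathbb Z.$$
The chain $gA<\dots<g^{n-1}A$ gives $(o|g^no)\geqslant n-1$. Hence $g$ is loxodromic.

Let $\epsilon>0$ and choose an integer $n>\epsilon+1$. If a triple $c\in Go$ does not satisfy $c<A$, then $g^{-1}A<c$. In that case the chain $g^{-n+1}A<\dots<g^{-1}A$ separates $g^{-n}o$ from $c$, so $d(g^{-n}o,c)>\epsilon$. Thus $d(g^{-n}o,c)\leqslant\epsilon$ implies $c<A$. Similarly, $d(g^no,c)\leqslant\epsilon$ implies $A<c$.

Suppose that $h$ moves both $g^{-n}o$ and $g^no$ by at most $\epsilon$. So does $h^{-1}$, and therefore $h^{-1}g^{-n}o<A<h^{-1}g^no$. This means that $o<g^nhA<g^{2n}o$, which by (2) holds for only finitely many $h$. Conjugating by $g^n$, we see that $g$ is WPD.
\end{proof}

\begin{lemma}\label{uncross}
Let $G$ act by homeomorphisms on a Hausdorff space $M$ with at least three points, and let $x\neq y$. If $(x,y,y,x)$ is not related to $(x,x,y,y)$, then for all sufficiently small neighborhoods $U$ of $x$ and $V$ of $y$, the pair $(U,V)$ is an annulus crossed by none of its translates.
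\end{lemma}

\begin{proof}
For small $U,V$ the pair is an annulus, and only finitely many $h$ make $h(U\times V\times V\times U)$ meet $U\times U\times V\times V$. These are the $h$ for which $h(U,V)$ crosses $(U,V)$. For each of them, $hx$ differs from one of $x,y$, so after shrinking $U$ and $V$ the set $hU$ misses one of $U,V$. Shrinking creates no new crossings.
\end{proof}

\begin{corollary}\label{uniform}
Let $G$ act by homeomorphisms on a Hausdorff space $M$ with at least three points, and let $x,y$ be distinct points satisfying (C). Suppose that for all neighborhoods $U$ of $x$ and $V$ of $y$, some $g\in G$ maps $M\backslash U$ into $V$. Then $G$ is acylindrically hyperbolic or virtually cyclic.
\end{corollary}

\begin{proof}
Let $o=\{x,y,z\}$ be a triple. By (C), Lemma \ref{uncross} applies. So we can choose disjoint open neighborhoods $U,V$ of $x,y$ that miss $z$ and satisfy (C), and such that no translate of $A=(U,V)$ crosses $A$. If $o<hA<ko$, then $h^{-1}$ maps two points of $o$ into $U$ and two points of $ko$ into $V$. For fixed $k$, (C) allows only finitely many such $h$. Now apply Proposition \ref{engine}.
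\end{proof}

\section{A compact boundary from a quasi-tree}\label{sec.c}

Yang \cite{Yang} found extreme boundaries with north-south elements inside horofunction compactifications of projection complexes. We also start from a quasi-tree, but we compactify it using the translates of one set of vertices. This makes the shrinking property easy to check.

\begin{theorem}\label{boundary}
Let $G$ be acylindrically hyperbolic. There is a closed shift-invariant set $M\subset\{0,1\}^G$ which is an extreme boundary of $G$ and on which some $g\in G$ has north-south dynamics. If $x$ is either fixed point of $g$, then $x$ is a convergence point, and for each $p\neq x$ the points $x,p$ have neighborhoods forming a shrinking pair. If $G$ is countable, $M$ is a Cantor set.
\end{theorem}

Let $\Gamma$ be the quasi-tree given by Theorem \ref{bal}. Fix a vertex $v$ and a loxodromic element $g$. A set of vertices is \textit{connected} if it spans a connected subgraph.

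The path $\bigcup_{n\in\mathbb Z}g^n[v,gv]$ is a quasi-geodesic. So the geodesics from $g^{-n}v$ to $g^nv$ pass within a bounded distance of $v$. By the bottleneck property, there is an integer $r\geqslant1$ such that, for all $n$, every edge path from $g^{-n}v$ to $g^nv$ meets the set $B$ of vertices at distance at most $r$ from $v$. Let $P$ be the connected component of the complement of $B$ that contains $g^nv$ for all large $n$. Let $Q$ be the set of vertices not in $P$. It contains $B$, and it contains $g^{-n}v$ for all large $n$. Both $P$ and $Q$ are connected, and every edge joining them has an endpoint in $B$.

We call $kP$ and $kQ$, for $k\in G$, \textit{half-spaces} with \textit{center} $kv$ and \textit{gate} $kB$. The center is within $r+1$ of the half-space. A set \textit{cuts} another set if the latter meets both it and its complement. If a half-space cuts a connected set, then that set meets the gate.

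For large $n$, a path from $g^{-n}v$ to $P$ meets $B$, and so does a path from $g^nv$ to $Q$. Hence
\begin{equation}\label{far}
d(v,g^nP)\rightarrow\infty\quad\text{and}\quad d(v,g^{-n}Q)\rightarrow\infty\quad\text{as }n\rightarrow+\infty .
\end{equation}
In particular, for large $n$ the connected set $g^nP$ misses $B$ and meets $P$, so it lies in $P$. Replacing $g$ by a power, we assume that $gP\subset P$. Then $g^{-1}Q\subset Q$.

For a vertex $w$, define $\iota(w)\in\{0,1\}^G$ by setting $\iota(w)(k)=1$ if and only if $w\in kP$. The map $\iota$ is equivariant. Let $Y$ be the closure of its image. For a half-space $H$, let $[H]$ be the closure of $\iota(H)$. This is a clopen subset of $Y$, defined by fixing one coordinate, and $H\mapsto[H]$ preserves inclusions and complements. If $kP$ does not cut $H$, then the coordinate $k$ is constant on $[H]$.

By \eqref{far}, each coordinate is constant on $[g^nP]$ for large $n$. So the decreasing sets $[g^nP]$, $n\geqslant0$, intersect in a single point $x$ and form a neighborhood basis at $x$. In the same way, the sets $[g^{-n}Q]$ form a neighborhood basis at a point $y\neq x$. Both points are fixed by $g$. Since $g^{2n}(Y\backslash[g^{-n}Q])=[g^nP]$, the element $g$ has north-south dynamics on $Y$.

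\begin{lemma}\label{farapart}
There is $L$ such that $[H],[H']$ form a shrinking pair whenever $H,H'$ are half-spaces with $d(H,H')\geqslant L$.
\end{lemma}

\begin{proof}
Let $D>0$ be given by acylindricity for $\epsilon=4r$, and put $L=D+2r+2$. The centers $c,c'$ of $H,H'$ are then at distance at least $D$. Every open cover of $Y$ is refined by the partition according to finitely many coordinates. So it suffices to show, for fixed $k_1,k_2\in G$, that only finitely many $h$ are such that $k_1P$ cuts $hH$ and $k_2P$ cuts $hH'$.

Fix a geodesic $\sigma$ from $k_1v$ to $k_2v$. For $h$ as above, $hH$ meets $k_1B$ and $hH'$ meets $k_2B$. As $L>r$, we have $k_2v\notin hH$. Go from $hH$ to $k_1v$ by a path of length at most $r$, and continue along $\sigma$. This path leaves $hH$, so it meets the gate of $hH$. Hence $hc$ is within $2r$ of a vertex of $\sigma$. By symmetry, so is $hc'$.

If there were infinitely many such $h$, infinitely many would give the same two vertices of $\sigma$. For any two of these, $h^{-1}h'$ moves both $c$ and $c'$ by at most $4r$. This contradicts the choice of $D$.
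\end{proof}

\begin{lemma}\label{orbits}
The orbits of $x$ and $y$ are infinite.
\end{lemma}

\begin{proof}
Suppose that $kx=x$. For each $n$ there is $m$ with $k[g^mP]\subset[g^nP]$, and hence $kg^mP\subset g^nP$. So for large $j$, the vertices $g^jv$ and $kg^jv$ are joined by a path in $g^nP$. By \eqref{far} and the bottleneck property, the distance from $v$ to a geodesic between them tends to infinity with $j$. Thus $k$ fixes $g^+\in\partial\Gamma$.

A finite-index subgroup contains a power of every loxodromic element. By Theorem \ref{osin}(1), it therefore fixes no point of $\partial\Gamma$. So the stabilizer of $x$ has infinite index. The proof for $y$ is the same.
\end{proof}

\begin{proof}[Proof of Theorem \ref{boundary}]
Fix $m\geqslant0$. For $n>m$, a path from $g^nP$ to $g^mQ$ meets $g^mB$. So $d(g^nP,g^mQ)\rightarrow\infty$ as $n\rightarrow\infty$, by \eqref{far}. By Lemma \ref{farapart}, each set $[g^mQ]$ forms a shrinking pair with some neighborhood of $x$. These sets increase with $m$, and their union is $Y\backslash\{x\}$.

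Suppose that a limit relation is constant on no neighborhood of $x$. By Lemma \ref{shrink}, it is constant on each $[g^mQ]$, so it is collapsing. This is hypothesis (1) of Lemma \ref{criterion}. Hypothesis (2) follows from north-south dynamics and Lemma \ref{orbits}. So $M=\overline{Gx}$ is infinite and minimal, and $x$ is a convergence point of $M$. By Proposition \ref{point}, $M$ is an extreme boundary.

Since $g^{-n}z\rightarrow y$ for $z\neq x$, we have $y\in M$. The argument above applies to $y$ as well, with $g^{-1}$ in place of $g$ and with $P$ and $Q$ exchanged. If both sets of a shrinking pair in $Y$ meet $M$, their intersections with $M$ form a shrinking pair in $M$. Finally, if $G$ is countable, then $M$ is compact, metrizable, totally disconnected and perfect.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{general}}\label{sec.p}

\begin{proof}[Proof of Theorem \ref{general}]
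Theorem \ref{boundary} gives (a)$\Rightarrow$(b) and the last assertion. Since an extreme boundary is perfect, a shrinking pair $U,V$ contains distinct points $x\in U$ and $y\in V$. So Lemma \ref{shrink} gives (b)$\Rightarrow$(c). Corollary \ref{uniform} and Lemma \ref{extreme} give (c)$\Rightarrow$(a).
\end{proof}

\begin{remark}\label{recover}
Corollary \ref{uniform}, applied to the fixed points of an element with north-south dynamics, gives one direction of \cite[Theorem 1.2]{Sun}. For the other direction, let $x,y$ be the fixed points in Theorem \ref{boundary}. The action on the dense subspace $Gx\cup Gy$ satisfies (C) by Lemma \ref{shrink}, and $g$ has north-south dynamics on it.
\end{remark}

We turn to the implication (b)$\Rightarrow$(a) of Theorem \ref{main}. In Lemmas \ref{key} and \ref{consequences}, $G$ is any group acting on a compact Hausdorff space $M$, and $(x,y)$ is a convergence pair with dense orbit in $M^2$. The pair $(y,x)$ then has the same properties. The space $M$ is perfect, because an isolated point $p$ would give an open set $\{(p,p)\}$ missing the orbit.

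\begin{lemma}\label{key}
A limit relation containing $(x,x)$ and $(y,y)$ equals $R_{x,y}$ or $R_{y,x}$.
\end{lemma}

\begin{proof}
Let $R$ be such a relation. Since $(x,y)$ is a convergence pair,
\begin{equation}\label{double}
\text{every }(p,q)\in R\text{ has }p\in\{x,y\}\text{ or }q\in\{x,y\}.
\end{equation}
The closed sets $P_x=R^{-1}(\{x\})$ and $P_y=R^{-1}(\{y\})$ therefore cover $M\backslash\{x,y\}$, and hence $M$. We claim that one of them equals $M$.

If not, both have non-empty interior. By density, there is $k\in G$ with $kx\in P_x\backslash\{x,y\}$ and $ky\in P_y\backslash\{x,y\}$. Take $z\notin\{x,y\}$, and take $p$ with $(p,z)\in R$. Then $p\in\{x,y\}$ by \eqref{double}. The triple $(kx,ky,p)$ has distinct coordinates and is related to $(x,y,z)$. So $(x,y,k^{-1}p)$ is related to $(x,y,z)$, a contradiction. This proves the claim.

Applying the claim to both $R$ and $R^{-1}$, we obtain $R\supset R_{a,b}$ with $a,b\in\{x,y\}$. Suppose that $R$ also contains a pair $(p,q)$ with $p\neq a$ and $q\neq b$. By \eqref{double}, after replacing $R$ by $R^{-1}$ if necessary, we may assume that $p\in\{x,y\}$. Then $\{a,p\}=\{x,y\}$, so $(a,p)$ has dense orbit.

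Choose $t$ so that $\theta=(t,b,q)$ has distinct coordinates, among which are both $x$ and $y$. Then $\theta$ is not related to itself. So no point of some neighborhood $W$ of $\theta$ is related to $\theta$. By density, there is $k\in G$ with $(ka,b,kp)\in W$. But $R$ contains
$$(a,t),\quad(k^{-1}b,b),\quad(p,q).$$
So $(a,k^{-1}b,p)$ is related to $\theta$, and hence so is $(ka,b,kp)$. This contradiction shows that $R=R_{a,b}$. As $R$ contains $(x,x)$ and $(y,y)$, we have $a\neq b$.
\end{proof}

\begin{lemma}\label{consequences}
\begin{enumerate}[leftmargin=2.2em]
\item[(1)] $M$ is an extreme boundary.
\item[(2)] If $(p,r)\in G(x,y)$, $q\neq p$ and $t\neq r$, then $(p,q,r,t)$ is not related to $(x,x,y,y)$.
\item[(3)] Let $A=(U,V)$ be an annulus of open sets with $x\in U$ and $y\in V$. There are open neighborhoods $U_1\subset U$ of $x$ and $V_1\subset V$ of $y$ such that all but finitely many $h$ with
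$$hU_1\cap U_1\neq\emptyset\quad\text{and}\quad hV_1\cap V_1\neq\emptyset$$
satisfy $A<hA$ or $hA<A$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Every neighborhood of $(x,y)$ contains infinitely many points of its orbit. So some limit relation contains $(x,x)$ and $(y,y)$. By Lemma \ref{key}, this relation or its transpose is $R_{x,y}$. Given non-empty open sets $U,V$, choose $k$ with $(kx,ky)\in U\times V$. By \eqref{collapse}, some $h$ maps $M\backslash k^{-1}U$ into $k^{-1}V$. Then $khk^{-1}(M\backslash U)\subset V$.

(2) We may assume that $(p,r)=(x,y)$. If the quadruples were related, a limit relation would contain $(x,x)$, $(q,x)$, $(y,y)$ and $(t,y)$. But $(q,x)\notin R_{x,y}$ and $(t,y)\notin R_{y,x}$, contrary to Lemma \ref{key}.

(3) Suppose not. For each choice of $U_1,V_1$, consider the set of $h$ that satisfy the two displayed conditions and neither $A<hA$ nor $hA<A$. These sets form a filter base of infinite sets. Let $\omega$ be a non-principal ultrafilter containing them. Then $R_\omega$ contains $(x,x)$ and $(y,y)$. By Lemma \ref{key} and \eqref{collapse}, either almost all $h$ map $M\backslash U$ into $V$, or almost all $h$ map $M\backslash V$ into $U$. The first alternative says that $A<hA$, and the second says that $hA<A$. Both are contradictions.
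\end{proof}

Lemma \ref{consequences}(2) gives the finiteness required in (C), but only for a dense set of quadruples, and with neighborhoods that depend on the quadruple. Finite generation removes this dependence. It plays a similar role in the work of Bader and Sisto \cite{BS}.

\begin{proposition}\label{fg}
A finitely generated group that acts on a compact Hausdorff space $M$ with a convergence pair whose orbit is dense in $M^2$ is acylindrically hyperbolic.
\end{proposition}

\begin{proof}
Let $(x,y)$ be the pair, and let $\Sigma$ be a finite symmetric generating set of the group $G$.

\medskip\noindent\textbf{Step 1:} Choice of a base triple.

Fix $s\in\Sigma$, and indices $i\neq j$ and $l\neq m$ in $\{1,2,3\}$. The set of $(o_1,o_2,o_3)\in\Theta_3(M)$ for which
\begin{equation}\label{quad}
(o_i,o_j,so_l,so_m)\text{ is not related to }(x,x,y,y)
\end{equation}
is open. We show that it is dense. Exchanging $l$ and $m$ does not change this set, so we may assume that $i\neq l$. Then $(o_1,o_2,o_3)\mapsto(o_i,so_l)$ is an open map from $\Theta_3(M)$ to $M^2$. The preimage of $G(x,y)$ under this map is dense, and its points satisfy \eqref{quad} by Lemma \ref{consequences}(2).

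A finite intersection of dense open sets is dense and open. So there is a triple $o=\{o_1,o_2,o_3\}$, disjoint from $\{x,y\}$, such that \eqref{quad} holds for all $s\in\Sigma$ and all choices of indices.

\medskip\noindent\textbf{Step 2:} An annulus for which chains are bounded.

By Lemma \ref{consequences}(2), $(x,y,y,x)$ is not related to $(x,x,y,y)$. Using Lemma \ref{uncross} and Step 1, choose disjoint open neighborhoods $U,V$ of $x,y$ such that:
\begin{itemize}[leftmargin=1.5em]
\item $U\cup V$ misses $o$;
\item no translate of $A=(U,V)$ crosses $A$;
\item each of the finitely many quadruples $(o_i,o_j,so_l,so_m)$ in \eqref{quad} is mapped into $U^2\times V^2$ by only finitely many elements of $G$.
\end{itemize}
For each $s\in\Sigma$, only finitely many $h$ then satisfy $o<hA<so$. By Lemma \ref{finite}, for the annulus system generated by $A$ we have
\begin{equation}\label{bounded}
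(o|ko)<\infty\quad\text{for all }k\in G.
\end{equation}

\noindent\textbf{Step 3:} An annulus with finitely many separating translates.

Let $A_1=(U_1,V_1)$ be given by Lemma \ref{consequences}(3). Fix $k\in G$, and let
$$H=\{h\in G\mid o<hA_1<ko\}.$$
If $h,h'\in H$, then $hU_1$ meets $h'U_1$, since both contain two points of $o$. Likewise $hV_1$ meets $h'V_1$. So for each $h\in H$, all but finitely many $h'\in H$ satisfy $hA<h'A$ or $h'A<hA$.

If $H$ were infinite, we could choose inductively infinitely many $h\in H$ for which the annuli $hA$ are pairwise comparable. Each of them satisfies $o<hA<ko$, because $U_1\subset U$ and $V_1\subset V$. This would give arbitrarily long chains separating $o$ from $ko$, contrary to \eqref{bounded}. Hence $H$ is finite.

\medskip
We now apply Proposition \ref{engine} to $A_1$ and $o$. Hypothesis (1) is inherited from $A$, hypothesis (2) is Step 3, and hypothesis (3) holds by Lemma \ref{consequences}(1). By Lemma \ref{extreme}, $G$ is not virtually cyclic, so it is acylindrically hyperbolic.
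\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Theorem \ref{boundary} and Proposition \ref{point} give (a)$\Rightarrow$(d). The implication (d)$\Rightarrow$(c) is trivial. Proposition \ref{point} gives (c)$\Rightarrow$(b), and Proposition \ref{fg} gives (b)$\Rightarrow$(a).
\end{proof}

\section{Necessity of the hypotheses}\label{sec.e}

Let $F$ be the free group on $\alpha,\beta$.

\begin{remark}\label{examples}
Any infinite discrete group $G$ acts on its one-point compactification, and any two distinct elements of $G$ form a convergence pair. So the density assumption in Theorem \ref{main}(b) cannot be deleted.

Next, $F\times F$ acts minimally on $M=\partial F\times\partial F$, and some pair has dense orbit in $M^2$. The action is properly discontinuous on $\Theta_3(\partial F)\times\Theta_3(\partial F)$, which is a dense open subset of $\Theta_3(M)$. But $F\times F$ is not acylindrically hyperbolic, by Theorem \ref{osin}(1). So one cannot replace the triples containing a given pair by a dense open set of triples.
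\end{remark}

\begin{proof}[Proof of Theorem \ref{counter}]
Let $\xi_m$ be the prefix of length $m$ of the infinite word $\xi=\alpha\beta\alpha^2\beta\alpha^3\beta\cdots$. Consider the two-sorted structure $(F,\mathbb N)$, equipped with the group operations, the arithmetic and order of $\mathbb N$, the word length $w\mapsto|w|$, the power map $(w,n)\mapsto w^n$, and the map $m\mapsto\xi_m$. By the compactness and L\"owenheim--Skolem theorems, it has a countable elementary extension $(G,N)$ with $N\neq\mathbb N$. The group $G$ is elementarily equivalent to $F$.

Fix $\nu\in N\backslash\mathbb N$. For each $w\neq1$ in $G$, the elements $w$ and $w^\nu$ commute. They generate $\mathbb Z^2$, because in $F$ the relation $w^i(w^n)^j=1$ with $w\neq1$ forces $i+jn=0$. By Theorem \ref{osin}(1), $G$ is not acylindrically hyperbolic.

For $u\neq1$, define the \textit{cone}
$$K(u)=\{w\in G\mid |w|=|u|+|u^{-1}w|\}.$$
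In $F$ this is the set of reduced words beginning with $u$. The following statements are first-order and hold in $(F,\mathbb N)$, so they hold in $(G,N)$.
\begin{enumerate}[leftmargin=3em]
\item[(K1)] Every translate of a cone is a cone or the complement of a cone.
\item[(K2)] If $K(w)$ cuts $K(u)$, then $w\in K(u)$.
\item[(K3)] Every $h$ with $|h|\geqslant2$ can be written as $h=u_hv_h^{-1}$, where $|u_h|+|v_h|=|h|$ and the lengths $|u_h|,|v_h|$ differ by at most $1$. Moreover, $h(G\backslash K(v_h))\subset K(u_h)$.
\item[(K4)] For each $\ell$ there is $m\geqslant1$ such that the sets $hK(\xi_m)$, for $|h|\leqslant\ell$, are pairwise disjoint cones.
\end{enumerate}
For (K4), note that $\xi$ is not eventually periodic. So its translates by the finitely many $h\in F$ with $|h|\leqslant\ell$ are distinct points of $\partial F$.

By (K1), the countable family $\mathcal H$ of cones and their complements is $G$-invariant. Map $G$ to $\{0,1\}^{\mathcal H}$ by recording which members of $\mathcal H$ contain a given element, and let $Y$ be the closure of the image. As in Section \ref{sec.c}, each $H\in\mathcal H$ determines a clopen set $[H]\subset Y$.

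By (K2), each coordinate is constant on $[K(\xi_m)]$ for all sufficiently large $m\in N$. So these nested sets form a neighborhood basis at a point $x\in Y$. The orbit of $x$ is infinite, since the points $\beta^jx$, for $j\in\mathbb N$, lie in the pairwise disjoint sets $[K(\beta^j\alpha)]$. We check the two hypotheses of Lemma \ref{criterion}.

Let $\omega$ be a non-principal ultrafilter on $G$. Suppose that $K_h$ are cones, defined for almost all $h$, such that each $w\in G$ lies outside $K_h$ for almost all $h$. By (K2), each coordinate is then constant on $[K_h]$ for almost all $h$. So the sets $[K_h]$ converge to a point, in the sense that each neighborhood of that point contains almost all of them. We use this in two cases.

\medskip\noindent\textbf{Case 1:} For some $\ell\in N$, almost all $h$ satisfy $|h|\leqslant\ell$.

Take $m$ as in (K4). Each $w\in G$ lies in at most one of the cones $hK(\xi_m)$ with $|h|\leqslant\ell$. So the sets $h[K(\xi_m)]$ converge to a point, and $R_\omega$ is constant on the neighborhood $[K(\xi_m)]$ of $x$.

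\medskip\noindent\textbf{Case 2:} For every $\ell\in N$, almost all $h$ satisfy $|h|>\ell$.

For each $w\in G$, both $|u_h|$ and $|v_h|$ exceed $|w|$ for almost all $h$. So the sets $[K(v_h)]$ and $[K(u_h)]$ converge to points $a$ and $b$, respectively. By (K3), $R_\omega\subset R_{a,b}$.

\medskip
This proves hypothesis (1) of Lemma \ref{criterion}. For hypothesis (2), let $\omega$ contain all the sets $\{\xi_m\mid m\geqslant\ell\}$, $\ell\in N$. Then Case 2 applies, and $u_h$ is of the form $\xi_m$ for almost all $h$, so $b=x$. Hence $x\in\overline{Gz}$ for all $z\neq a$. It remains to see that $G$ fixes no point of $Y$. The element $\alpha$ maps the complement of $[K(\alpha^{-1})]$ into $[K(\alpha)]$, so its fixed points lie in $[K(\alpha)]\cup[K(\alpha^{-1})]$. The fixed points of $\beta$ lie in $[K(\beta)]\cup[K(\beta^{-1})]$, and these two unions are disjoint.

By Lemma \ref{criterion}, $M=\overline{Gx}$ is infinite and minimal, and $x$ is a convergence point. The space $M$ is compact, metrizable, totally disconnected and perfect, so it is a Cantor set. This proves (c), and Proposition \ref{point} gives (b) and (d).
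\end{proof}

\end{document}
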